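# Supercongruences for products of three Delannoy polynomials and series for $1/\pi$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_k(b,c)$ be the constant term of $(x+b+c/x)^k$, so that $T_k(2x+1,x^2+x)$ is the Delannoy polynomial $D_k(x)$. Put
$$a_k=T_k(b_1,c_1)T_k(b_2,c_2)T_k(b_3,c_3).$$
Z.-W. Sun conjectured many congruences modulo $p^2$ for partial sums of $\sum(uk+v)a_k/m^k$, and proposed that they characterize series for $1/\pi$. We show that the sums over $k<pn$ and over $k<n$ are related modulo $(pn)^2$ by the Frobenius of a K3 surface. We deduce that a congruence modulo $p$ between $\sum_{k<p}a_k/m^k$ and a binary quadratic form always lifts modulo $p^2$ at good primes. For such sums we prove Sun's duality congruence and a form of his criterion for series for $1/\pi$. We also prove, with no assumption of complex multiplication, that his refined congruences with one Legendre symbol force the infinite series to lie in $\mathbb Q\sqrt{-D}/\pi$. As an application we determine six sums of cubes modulo $p^2$, including $\sum_{k<p}T_k(22,21^2)^3/(-80)^{3k}$.

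## 1. Introduction

For $k\in\mathbb N=\{0,1,2,\ldots\}$, the generalized central trinomial coefficient $T_k(b,c)$ is the constant term of $(x+b+c/x)^k$. Examples are $\binom{2k}k=T_k(2,1)$ and the Delannoy polynomials $D_k(x)=T_k(2x+1,x^2+x)$.

Sun [S18] proved supercongruences for sums of products of two factors of this kind. For three factors he found two phenomena by experiment [S14a, S14b, S20]. For special $m$, the sum $\sum_{k<p}a_k/m^k$ is given modulo $p^2$ by representations of $p$ by binary quadratic forms. For the same $m$, a linear weight produces congruences such as
$$\sum_{k=0}^{p-1}\frac{3990k+1147}{(-288)^{3k}}T_k(62,95^2)^3\equiv\frac p{19}\left(4230\Big(\frac{-2}p\Big)+17563\Big(\frac{-14}p\Big)\right)\pmod{p^2},\tag{1.1}$$
and the infinite series is then a combination of the corresponding square roots divided by $\pi$.

In [S20, Conjectures 1.1–1.4] he stated four general principles:

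1. A series for $1/\pi$ exists exactly when a congruence like (1.1) holds.
2. The congruence extends to sums over $k<pn$, modulo $(pn)^2$.
3. The coefficients of the Legendre symbols add up to the constant term of the weight (conjectured with C. Wang).
4. A known duality modulo $p$ persists modulo $p^2$.

Many of the series were proved by modular methods in [CWZ, WZ, Z]. Congruences modulo $p^2$ are known for hypergeometric series [CDLNS], for one-parameter modular families [Beu], and for the symmetric families of Beukers and Vlasenko [BV, Q]. When two factors are central binomial coefficients, Sun factored the truncated sum modulo $p^2$ [S14b, Theorem 3.3]. The general sum has four essential parameters and is not covered by these results.

*Definition* 1.1. Fix $b_i,c_i,m\in\mathbb Q$ with $mc_1c_2c_3\ne0$, and $u,v\in\mathbb Z$ with $u\neq0$. Put $d_i=b_i^2-4c_i$, $a_k=\prod_{i=1}^3T_k(b_i,c_i)$, and
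$$S(n)=\sum_{k=0}^{n-1}\frac{a_k}{m^k},\qquad W(n)=\sum_{k=0}^{n-1}(uk+v)\frac{a_k}{m^k}.$$
Let $\Delta=\prod(m-\gamma_1\gamma_2\gamma_3)$, where $\gamma_i$ runs over the nonzero numbers among $b_i\pm2\sqrt{c_i}$. **We always assume $\Delta\ne0$.** A prime $p$ is *good* if each $b_i$ is $p$-integral and $2$, $m$, $\Delta$, the $c_i$ and the nonzero $d_i$ are $p$-adic units.

Let $g=\prod_{i=1}^3(x_i+b_i+c_i/x_i)$. The surface $Z:g=m$ in $\mathbb G_m^3$ is an open subset of a K3 surface $X$ over $\mathbb Q$ (see Section 2). Write $\mathrm{NS}$ for the Néron–Severi group of $X_{\overline{\mathbb Q}}$ tensored with $\mathbb Q$. As usual, $X$ is called *singular* if $\dim\mathrm{NS}=20$.

These sums include Sun's types I, VI, VII and VIII. Type IV is obtained by taking $(b_1,c_1)=(0,1)$, $(b_2,c_2)=(0,m)$ and $n$ even.

**Theorem 1.1.** *The following are equivalent.*

(a) *$X$ is singular.*

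(b) *There are $D\in\mathbb Z^+$ and a number field $L$ such that almost every prime $p$ that splits completely in $L$ has a representation $p=x^2+Dy^2$ with $S(p)\equiv4x^2\pmod p$.*

(c) *There is a newform $\sum A_nq^n$ of weight $3$, with integer coefficients and complex multiplication by an imaginary quadratic field $K$, such that for all good $p$ and all $n\in\mathbb Z^+$,*
$$S(pn)\equiv A_pS(n)\pmod{p^2},\tag{1.2}$$
$$S(p^2n)-A_pS(pn)+\chi_K(p)p^2S(n)\equiv0\pmod{p^4n^2}.\tag{1.3}$$

*Remark* 1.1. In particular $S(p)\equiv A_p\pmod{p^2}$, and $A_p=0$ when $p$ is inert in $K$. So congruences modulo $p$ in terms of quadratic forms, such as those of [S14b, Theorem 3.4], lift modulo $p^2$ at every good prime.

**Corollary 1.1** (Duality). *If $X$ is singular and $d=d_1d_2d_3\ne0$, then for every good prime $p$,*
$$\sum_{k=0}^{p-1}\frac{a_k}{m^k}\equiv\Big(\frac dp\Big)\sum_{k=0}^{p-1}\frac{a_k}{(d/m)^k}\pmod{p^2}.$$

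Our second theorem concerns the weighted sums. Let $s_0$ be the number of distinct pairs $(b_i,c_i)$ with $d_i\ne0$.

**Theorem 1.2.** *Suppose that $X$ is singular.*

(i) *There is $v_0\in\mathbb Q$ such that $W(p)\equiv0\pmod p$ for almost all $p$ if and only if $v=uv_0$. If $W(\infty)$ converges and $v=uv_0$, then $\pi W(\infty)$ is algebraic. Conversely, if $\pi W(\infty)$ is algebraic and $S(\infty)\ne0$, then $v=uv_0$.*

(ii) *Let $v=uv_0$. There are a finite Galois extension $L/\mathbb Q$ and numbers $W_\sigma(n)\in L$, for $\sigma\in\mathrm{Gal}(L/\mathbb Q)$, with $W_1=W$ and the following property. If $\mathfrak p$ lies above a good prime $p$ and has Frobenius $\sigma$, then in $L_{\mathfrak p}$,*
$$W(pn)\equiv pW_\sigma(n)\pmod{(pn)^2}\quad\text{for all }n\in\mathbb Z^+.$$

(iii) *Suppose that $W(p)\equiv p\sum_{i=1}^rv_i\big(\frac{D_i}p\big)\pmod{p^2}$ for almost all $p$, with distinct squarefree integers $D_i$ and nonzero $v_i\in\mathbb Q$. Then $\sum v_i=v$ and $r\le s_0+1$. If $r=s_0+1$, there are rational sequences $W^{(i)}$ with sum $W$ and $W^{(i)}(1)=v_i$ such that*
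$$W(pn)\equiv p\sum_{i=1}^r\Big(\frac{D_i}p\Big)W^{(i)}(n)\pmod{(pn)^2}$$
*for all good $p$ and all $n\in\mathbb Z^+$. In this case, if $W(\infty)$ converges, it equals $\sum_{D_i<0}\lambda_i\sqrt{-D_i}/\pi$ for some $\lambda_i\in\mathbb Q$.*

*Remark* 1.2. For types I, VI and VII we have $s_0=1$. So $r=s_0+1$ is the case of two Legendre symbols, as in (1.1), which Sun found to be typical.

Our third theorem does not assume that $X$ is singular. Define
$$\omega=\operatorname{Res}_Z\frac1{1-g/m}\frac{dx_1\,dx_2\,dx_3}{x_1x_2x_3},\qquad\eta=v\omega-um\frac{\partial\omega}{\partial m}\in H^2_{\rm dR}(X),$$
where the derivative is that of the Gauss–Manin connection.

**Theorem 1.3.** *Suppose that $a_1a_2a_3\ne0$, and let $D$ be a squarefree integer. The following are equivalent.*

(a) *For almost all $p$, we have $W(pn)\equiv p\big(\frac Dp\big)W(n)\pmod{p^2}$ for all $n\in\mathbb Z^+$.*

(b) *For all good $p$, we have $W(pn)\equiv p\big(\frac Dp\big)W(n)\pmod{(pn)^2}$ for all $n\in\mathbb Z^+$.*

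(c) *$\sqrt D\,\eta\in\mathrm{NS}$.*

*When they hold and the series converges,*
$$\sum_{k=0}^\infty(uk+v)\frac{a_k}{m^k}\in\mathbb Q\cdot\frac{\sqrt{-D}}\pi.$$

*Remark* 1.3. We do not treat bad primes or the case $\Delta=0$. To apply Theorems 1.1–1.2 to a given sum, one must still verify (a) or (b) of Theorem 1.1. We also do not prove that a single congruence like (1.1) implies the series by itself.

Section 2 proves the congruence on which everything rests, and Section 3 deduces the results above. Section 4 applies them to cubes, and Section 5 states two conjectures.

Throughout, "almost all" means all but finitely many, $\mathrm{CT}$ denotes the constant term, and congruences between rational numbers are taken in $\mathbb Z_p$.

## 2. A Frobenius congruence

Put $t=1/m$, $g_i=x_i+b_i+c_i/x_i$, $f=1-tg$ and $\theta_i=x_i\partial/\partial x_i$. Let $s$ be the number of $i$ with $d_i\ne0$.

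Let $p$ be good. The nonzero critical values of $g$ are the products $\gamma_1\gamma_2\gamma_3$, so $Z$ is smooth over $\mathbb Z_p$. Its closure in $(\mathbb P^1)^3$ has type $(2,2,2)$. At a boundary point some $g_i$ has a simple pole and another has a zero.

- If only one $g_i$ has a pole, the local equation expresses its reciprocal as a unit times a monomial in the other two coordinates.
- If two have poles, the local equation is $w_1w_2=(\text{unit})\,z^e$, with $e=1$ or $2$.

Blowing up the nodes ($e=2$) gives a K3 surface $X$, smooth and projective over $\mathbb Z_p$. The complement of $Z$ is a relative normal crossings divisor with rational components. The same construction works in families, when $m$ and those $b_i$ with $d_i\ne0$ vary. The form $\omega$ extends to a nonzero regular $2$-form on $X$.

Let $V\subset H^2_{\rm dR}(X/\mathbb Q)$ be the orthogonal complement of the boundary curves. Their span contains an ample class, so it is nondegenerate by the Hodge index theorem. Thus restriction identifies $V$ with the image of $H^2_{\rm dR}(X)$ in $H^2_{\rm dR}(Z)$.

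After tensoring with $\mathbb Q_p$, both cohomology groups are the rigid cohomology of the reductions [BC]. They therefore carry a Frobenius $\Phi$. We put
$$C=p^2\Phi^{-1}.$$

Let $R_0$ be the ring of rational numbers integral at all good primes, and let $R$ be $R_0$, $\mathbb Q$ or $\mathbb Z_p$. With $k$ an indeterminate, set
$$\mathcal L=R[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1},g^{-1}][k]\,(tg)^k,\qquad\overline{\mathcal L}=\mathcal L\Big/\sum_i\theta_i\mathcal L.$$
Let $\tau$ be the shift $k\mapsto k+1$, and let $\delta=\tau-1$. For $\phi\in\mathcal L$ define
$$S_\phi(n)=\sum_{k=0}^{n-1}\mathrm{CT}\,\phi(k),$$
expanding in descending powers of the $x_i$. This depends only on the class of $\phi$ in $\overline{\mathcal L}$.

Let $\varepsilon$ run over the vectors in $\{0,1\}^3$ with $\varepsilon_i=0$ whenever $d_i=0$. Put $|\varepsilon|=\sum\varepsilon_i$ and $\mathbf e_\varepsilon=t^k\prod_ig_i^{k-\varepsilon_i}$.

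Over the field of rational functions in $k$, the $\mathbf e_\varepsilon$ form a basis of the space $\mathcal E$ obtained from $\overline{\mathcal L}$ by extending scalars. Indeed, twisted de Rham cohomology in one variable with generic exponents is the space of logarithmic forms modulo $dg_i/g_i$. This has the basis $dx_i/x_i$, $dx_i/(x_ig_i)$ if $d_i\ne0$, and $dx_i/x_i$ if $d_i=0$. Now take tensor products.

Define submodules of $\overline{\mathcal L}$ by
$$\mathcal M=\bigoplus_\varepsilon k^{|\varepsilon|}R[k]\,\mathbf e_\varepsilon,\qquad\mathcal G=\bigoplus_\varepsilon k^{\max(|\varepsilon|,\,3-|\varepsilon|)}R[k]\,\mathbf e_\varepsilon.$$
Let $\mathcal M_j\subset\mathcal M$ consist of the elements whose coefficients have degree at most $j$. Then $\mathcal M_0$ has rank $1$ and $\mathcal M_1$ has rank $s+2$.

Expanding $\theta_i((x_i-c_i/x_i)g_i^k)$ shows that in $\overline{\mathcal L}$,
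$$(k+1)g_i^{k+1}=(2k+1)b_ig_i^k-d_ikg_i^{k-1}.\tag{2.1}$$
Hence
$$\tau\big(k^{3-|\varepsilon|}\mathbf e_\varepsilon\big)=t^{k+1}\prod_{\varepsilon_i=1}g_i^k\prod_{\varepsilon_i=0}\big((2k+1)b_ig_i^k-d_ikg_i^{k-1}\big).\tag{2.2}$$

**Lemma 2.1.** *We have $\mathcal M=H\oplus\delta\mathcal G$, where $H$ is the direct sum of $\mathcal M_1$ and a free module of rank one. Also $S_{\delta G}(n)\in n^2R$ for all $G\in\mathcal G$.*

*Proof.* By (2.2), $\delta$ maps $\mathcal G$ into $\mathcal M$ without raising degrees. On leading coefficients it acts as $tM_1\otimes M_2\otimes M_3-1$. Here $M_i$ has characteristic polynomial $z^2-2b_iz+d_i$ if $d_i\neq0$, and is the scalar $2b_i$ otherwise. The determinant of this operator is $\Delta$ times a unit, so the operator is invertible over $R$.

In each degree $j\ge3$, every $\mathbf e_\varepsilon$ occurs as a leading term in both $\mathcal G$ and $\mathcal M$. In degree $2$, those with $|\varepsilon|\le2$ occur in $\mathcal M$, and those with $|\varepsilon|\in\{1,2\}$ occur in $\mathcal G$. So the leading terms of $\delta\mathcal G$ form a direct summand of corank one in degree $2$. Finally $\mathcal G$ has no nonzero element of degree at most $1$. The decomposition follows by induction on the degree.

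The sum $S_{\delta G}(n)$ telescopes to $\mathrm{CT}\,G(n)-\mathrm{CT}\,G(0)$, and every coefficient of $G$ is divisible by $k^2$. ∎

We choose $H$ once over $R_0$ and put $H_p=H\otimes\mathbb Z_p$.

For $\phi\in\mathcal L$, let $\rho(\phi)$ be the rational function obtained by summing $\sum_{k\ge0}\phi(k)$ formally. Thus $\rho\big(A\binom{k+j}j(tg)^k\big)=A/f^{j+1}$. Put
$$\mathrm{cl}(\phi)=\operatorname{Res}_Z\ \rho(\phi)\frac{dx_1\,dx_2\,dx_3}{x_1x_2x_3}\in H^2_{\rm dR}(Z).$$

**Lemma 2.2.** *The map $\mathrm{cl}$ vanishes on $\theta_i\mathcal L$ and $\delta\mathcal L$, and is injective on $H$. It maps $\mathcal M_1$ into the Hodge subspace $F^1V$.*

*Proof.* Work over $\mathbb Q$, and let $\mathcal O=\mathbb Q[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1},g^{-1}]$. The map $\rho$ commutes with $\theta_i$, and $\rho(\delta\phi)=-\phi(0)\in\mathcal O$.

The elements $\psi_j=\binom{k+j}j(tg)^k$ form an $\mathcal O$-basis of $\mathcal L$. They satisfy $\psi_j-tg\,\tau^{-1}\psi_j=\psi_{j-1}$, with $\psi_{-1}=0$. So $f\psi_j\equiv\psi_{j-1}$ modulo $\delta\mathcal L$, and $\rho$ induces an isomorphism $\mathcal L/\delta\mathcal L\cong\mathcal O[f^{-1}]/\mathcal O$. The residue identifies the top de Rham cohomology of the latter module with $H^2_{\rm dR}(Z)$. Therefore the kernel of $\mathrm{cl}$ is exactly $\delta\mathcal L+\sum\theta_i\mathcal L$.

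Suppose that $\phi\in\mathcal M$ and $\mathrm{cl}(\phi)=0$. Then $\phi=\delta G$ for some $G\in\mathcal E$. We show that $G\in\mathcal G$ by Abramov's argument on poles [Ab].

Use coordinates in the basis $k^{|\varepsilon|}\mathbf e_\varepsilon$. By (2.1), the matrix of $\tau$ is $t$ times a tensor product of three factors. The $i$-th factor is either a matrix of determinant $d_i\ne0$, regular for $k\ne-1$, or the scalar $(2k+1)b_i/(k+1)$. Since $\tau G-G$ has no poles, for $\nu\notin\{-1,-1/2\}$ the element $G$ has a pole at $\nu$ if and only if it has one at $\nu+1$.

Each coset of $\mathbb Z$ contains at most one of these two exceptional points. So a pole would propagate indefinitely in one direction, which is impossible. Hence $G\in\mathcal M$, and $\tau G\in\mathcal M$ too.

The elements (2.2) form a basis of $\mathcal M$ localized at $k=-1$. So the coefficient of $\mathbf e_\varepsilon$ in $G$ is also divisible by $k^{3-|\varepsilon|}$. Thus $G\in\mathcal G$, and $\mathrm{cl}$ is injective on $H$.

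Finally, the standard basis of $\mathcal M_1$ maps to $\omega$, $t\,\partial\omega/\partial t$ and the $\partial\omega/\partial b_i$ with $d_i\ne0$. These lie in $F^1$ by Griffiths transversality. They are orthogonal to the boundary classes, because $\omega$ is and those classes are flat. ∎

We now identify $H$ with its image. Then $\omega=\mathbf e_0$ and $\eta=(uk+v)\mathbf e_0$, so $S_\omega=S$ and $S_\eta=W$.

The next lemma concerns one variable, and we drop the index $i$. Write $xg=h^e$ with $h$ monic and squarefree, so that $e\in\{1,2\}$ and $\deg h=2/e$. For $A\in\mathbb Z_p[x]$ of degree at most $2j/e$, put
$$[A,j]=ek(ek-1)\cdots(ek-j+1)\,A\,h^{-j}g^k.$$
Its value at any $k\in\mathbb N$ is a Laurent polynomial with exponents in $[-k,k]$.

**Lemma 2.3.** *Modulo the image of $\theta$, we have $[A,j]\equiv\alpha(k)g^k+\beta(k)kg^{k-1}$ with $\alpha,\beta\in\mathbb Z_p[k]$, $\deg\alpha\le j$ and $\deg\beta\le j-1$. If $d=0$ we may take $\beta=0$.*

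*Proof.* Directly from the definition,
$$[Ah,j+1]=(ek-j)[A,j],\qquad[A\,\theta h,j+1]=\theta[A,j]+k[A,j]-[\theta A,j].$$
The resultant of $h$ and $\theta h$ is a unit. So every polynomial of degree at most $2(j+1)/e$ has the form $A_1h+A_2\theta h$ with $\deg A_1,\deg A_2\le2j/e$, unless $e=1$ and $j=0$. In that case $h,\theta h,x$ span the polynomials of degree at most $2$, and $[x,1]=kg^{k-1}$. The lemma follows by induction on $j$. ∎

The following is our key congruence. The expansion in its proof is a form of Dwork's Boyarsky principle [Dw], carried out with the Cartier operator as in [BV].

**Lemma 2.4.** *Let $p$ be good. Then*
$$CH_p\subset\mathcal M_0+p\mathcal M_1+p^2H_p,\tag{2.3}$$
*and for all $\phi\in H_p$ and $n\in\mathbb Z^+$,*
$$S_\phi(pn)\equiv S_{C\phi}(n)\pmod{(pn)^2}.\tag{2.4}$$
*If two pairs $(b_i,c_i)$ are equal, then $C$ commutes with the interchange of the corresponding variables on $H_p\cong\mathcal M/\delta\mathcal G$.*

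*Proof.* Let $\mathcal C$ send a monomial $x^{\mathbf a}$ to $x^{\mathbf a/p}$ if $p\mid\mathbf a$, and to $0$ otherwise. In one variable, write $h^p=h(x^p)+pQ$. For $0\le l<p$ and $k\in\mathbb N$, the binomial theorem gives
$$\mathcal C(g^{pk+l})=\sum_{j\ge0}\frac{p^j}{j!}\,[\mathcal C(g^lQ^j),j].$$
Here $\mathcal C(g^lQ^j)$ is a polynomial of degree at most $2j/e$, because $l<p$.

When $e=1$ we also need $\mathcal C((pk+l)g^{pk+l-1})$. For $l\ge1$ this follows from the formula above. For $l=0$ it equals
$$\sum_{j\ge0}\frac{p^{j+1}}{j!}\,[x\,\mathcal C(g^{p-1}Q^j),j+1].$$
Since $t^{p-1}\equiv1\pmod p$, for $P\in\mathbb Z_p[k]$ we also have
$$P(pk+l)t^{pk+l}=t^k\sum_{j\ge0}\frac{p^j}{j!}P_j(k),\qquad P_j\in\mathbb Z_p[k],\quad\deg P_j\le j.$$

Multiply these expansions and sum over $l$. For $\phi\in\mathcal M$ we obtain
$$\sum_{l=0}^{p-1}\mathcal C\big(\phi(pk+l)\big)=\sum_{j\ge0}\frac{p^j}{j!}\psi_j(k)\qquad(k\in\mathbb N).\tag{2.5}$$
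Each $\psi_j\in\mathcal L$ has degree at most $j$ in $k$, and its values are Laurent polynomials. By Lemma 2.3 its class lies in $\mathcal M_j$.

By Lemma 2.1, write this class as $\phi_j+\delta G_j$ with $\phi_j\in H_p$ and $G_j\in\mathcal G$. We have $G_0=G_1=0$. Put $\phi'=\sum_j(p^j/j!)\phi_j$. As $p$ is odd, $p^2$ divides $p^j/j!$ for all $j\ge2$. So $\phi'$ lies in the right side of (2.3). Taking constant terms in (2.5) and summing over $k<n$ gives
$$S_\phi(pn)=S_{\phi'}(n)+\sum_{j\ge2}\frac{p^j}{j!}S_{\delta G_j}(n)\equiv S_{\phi'}(n)\pmod{p^2n^2}.$$
The construction of $\phi'$ is symmetric in equal factors. It remains to prove that $\phi'=C\phi$.

Multiply (2.5) by $z^k$ and sum over $k$. Note that $1-z(tg)^p\equiv1-ztg(x^p)\pmod p$. So modulo any power of $p$, both sides become rational functions whose denominators are powers of $1-ztg$. They have the same expansion in $z$, so they are equal, and we may put $z=1$. This yields
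$$\mathcal C\rho(\phi)=\sum_{j\ge0}\frac{p^j}{j!}\rho(\psi_j)$$
in the $p$-adic completion of $\mathcal A=\mathbb Z_p[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1},f^{-1}]$.

Now $f^{j+1}\rho(\psi_j)$ is an integral Laurent polynomial with exponents in $[-j,j]^3$, and $p^j/j!$ has valuation at least $j/2$. So the series converges in the weak completion $\mathcal A^\dagger$. The map from overconvergent forms to the finite-dimensional Monsky–Washnitzer group $H^3$ is continuous [GK].

The lift $x\mapsto x^p$ of Frobenius shows that $\mathcal C$ acts on $H^3$ as $p^3\Phi^{-1}$. Also $\operatorname{Res}\circ\,\Phi=p\,\Phi\circ\operatorname{Res}$ [Mo]. Taking residues gives $C\,\mathrm{cl}(\phi)=\mathrm{cl}(\phi')$, and Lemma 2.2 completes the proof. ∎

## 3. Proofs of Theorems 1.1–1.3 and Corollary 1.1

Let $L_X$ be the field of definition of $\mathrm{NS}$. It is Galois over $\mathbb Q$ and unramified at good primes. For $\sigma$ in its Galois group, let $\sigma_*$ be the $L_X$-linear extension of the action of $\sigma$ on $\mathrm{NS}$.

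The semilinear crystalline Frobenius multiplies divisor classes by $p$. Therefore, if $\mathfrak p\mid p$ has Frobenius $\sigma$, then
$$C=p\,\sigma_*\quad\text{on }\mathrm{NS}\otimes(L_X)_{\mathfrak p}.\tag{3.1}$$
In particular, if $\xi\in V$ and $\sqrt D\,\xi\in\mathrm{NS}$, then $C\xi=p\big(\frac Dp\big)\xi$.

We will also use the known congruence (see [S20, Remark 1.2(ii)] or [S14a, Lemma 2.2])
$$T_k(b,c)\equiv\Big(\frac{b^2-4c}p\Big)(b^2-4c)^kT_{p-1-k}(b,c)\pmod p,\tag{3.2}$$
valid for $0\le k<p$ when $p\nmid2(b^2-4c)$.

**Lemma 3.1.** (i) *Let $\Lambda$ be a Laurent polynomial over $\mathbb Q$ defining a surface of type $(2,2,2)$ with only rational double points. For almost all $p$, the trace of Frobenius on $H^2$ of its minimal resolution is congruent to $\mathrm{CT}\,\Lambda^{p-1}$ modulo $p$.*

(ii) *Two newforms of weight $3$ with integer coefficients and complex multiplication are equal if their $p$-th coefficients are congruent modulo $p$ for almost all $p$.*

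*Proof.* (i) Let $P$ be the trihomogeneous equation, and let $N$ be the number of $\mathbb F_p$-points of the surface. Summing $1-P^{p-1}$ over $\mathbb F_p^6$ gives
$$p^6-(p^2-1)^3+(p-1)^3N\equiv-\mathrm{CT}\,\Lambda^{p-1}\pmod p.$$
So $N\equiv1+\mathrm{CT}\,\Lambda^{p-1}$. Resolving rational double points does not change $N$ modulo $p$.

(ii) For almost all $p$, the $p$-th coefficient is divisible by $p$ exactly when $p$ is inert, and then it is zero. So the two fields agree. At a split prime, the two unit roots generate the same ideal, so their ratio is a root of unity. This ratio is $1$ modulo $p$, hence equal to $1$. Now apply multiplicity one. ∎

**Lemma 3.2.** *If $W(\infty)$ converges, there is $\gamma\in H_2(Z(\mathbb C),\mathbb Z)$ such that*
$$S(\infty)=\frac1{(2\pi i)^2}\int_\gamma\omega,\qquad W(\infty)=\frac1{(2\pi i)^2}\int_\gamma\eta.$$

*Proof.* Let $t$ be small. The integral of $(2\pi i)^{-3}f^{-1}\,dx_1dx_2dx_3/(x_1x_2x_3)$ over the unit torus is $\sum a_kt^k$. Over a very large torus the integral vanishes, as one sees by expanding in powers of $1/g$.

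The difference of the two tori is null-homologous in $(\mathbb C^*)^3$, so it is the tube over a cycle $\gamma$ in $Z$. Now differentiate, and continue analytically inside the disc of convergence, avoiding the zeros of $\Delta$. On the boundary of the disc, use Abel's theorem. ∎

The periods of divisor classes lie in $2\pi i\,\mathbb Q$. Hence
$$\frac1{(2\pi i)^2}\int_\gamma\xi\in\mathbb Q\cdot\frac{\sqrt{-D}}\pi\quad\text{whenever }\sqrt D\,\xi\in\mathrm{NS}.\tag{3.3}$$

The next lemma follows the proof of the Ogus conjecture for divisors in [A04, §7.4] and [CLM, Theorem 6.1]. We need the fact that a congruence suffices in place of an equality.

**Lemma 3.3.** *Let $\xi\in\mathcal M_1$, and suppose that $C\xi-p\big(\frac Dp\big)\xi\in p^2H_p$ for almost all $p$. Then $\sqrt D\,\xi\in\mathrm{NS}$.*

*Proof.* The space $V$ is primitive for an ample class. The Kuga–Satake construction gives an abelian variety $A$ over a number field $L\ni\sqrt D$, and an injection
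$$\kappa:V(1)\otimes L\longrightarrow\operatorname{End}H^1_{\rm dR}(A/L).$$
This map is the de Rham realization of a morphism of rational Hodge structures, and it commutes with crystalline Frobenius at almost all places ([De], [O, §7]).

Put $\varphi=\kappa(\sqrt D\,\xi)$. Let $F$ be the crystalline Frobenius of $A$ at a place $\mathfrak p\mid p$. For almost all $\mathfrak p$, the hypothesis says that $F^{-1}\varphi F=\varphi+p\varphi'$ with $\varphi'$ integral. Hence $\varphi F\equiv F\varphi\pmod{\mathfrak p}$.

Let $A^\natural$ be the universal vector extension of the dual of $A$. Its Lie algebra is $H^1_{\rm dR}(A)$, and modulo $\mathfrak p$ its $p$-th power operation is $F$. So the graph of $\varphi$ in $\operatorname{Lie}(A^\natural\times A^\natural)$ is closed under $p$-th powers modulo almost all $\mathfrak p$.

Bost's theorem [Bo, Theorem 2.3] says that a Lie subalgebra with this property is the Lie algebra of an algebraic subgroup. The first projection of that subgroup is an isogeny. So a positive multiple of $\varphi$ comes from an endomorphism of $A^\natural$, and hence from an endomorphism of $A$.

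Thus $\varphi$ is a Hodge class, and so is $\sqrt D\,\xi$. The Lefschetz theorem on $(1,1)$-classes finishes the proof. ∎

*Proof of Theorem 1.1.* (a)⇒(c). Write $V=V_{\rm tr}\oplus V_{\rm alg}$, the transcendental and algebraic parts, with $\dim V_{\rm tr}=2$. By Livné's theorem [Li], the transcendental part is attached to a newform as in (c). For good $p$, the characteristic polynomial of $\Phi$ on $V_{\rm tr}$ is therefore $z^2-A_pz+\chi_K(p)p^2$; here [KM] identifies the crystalline and $\ell$-adic polynomials.

The class $\omega$ spans one of the two isotropic lines of $V_{\rm tr}$, and $\Phi$ multiplies the intersection form by $p^2$. So $\Phi$ preserves the two lines if $\chi_K(p)=1$, and interchanges them if $\chi_K(p)=-1$.

Suppose that $\chi_K(p)=1$, and write $C\omega=\lambda\omega$. By Mazur's theorem [Ma], $\Phi\omega$ is divisible by $p^2$. So $\lambda$ is the unit root, and $A_p=\lambda+p^2/\lambda$. Lemma 2.4 gives $S(pn)\equiv\lambda S(n)\pmod{(pn)^2}$, which implies (1.2). It also implies (1.3), whose left side is
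$$\big(S(p^2n)-\lambda S(pn)\big)-\frac{p^2}\lambda\big(S(pn)-\lambda S(n)\big).$$

Suppose that $\chi_K(p)=-1$. Then $A_p=0$ and $C^2=p^2$ on $V_{\rm tr}$. Since $\omega$ and $C\omega$ span $V_{\rm tr}\otimes\mathbb Q_p$, we have
$$V_{\rm tr}\subset H\otimes\mathbb Q.\tag{3.4}$$
On $V_{\rm alg}$, the eigenvalues of $C$ have valuation $1$. On $H^2_{\rm dR}(Z)/V$ they have valuation $0$, because the boundary curves are rational. So the determinant of $C$ on $H_p$ has valuation at most $2+(s+1)$.

The right side of (2.3) has index $p^{s+3}$ in $H_p$. Hence (2.3) is an equality, and $\omega=C\phi$ for some $\phi\in H_p$. Then $C\omega=p^2\phi$. By Lemma 2.4,
$$S(pn)\equiv p^2S_\phi(n)\pmod{p^2n^2},\qquad S(p^2n)\equiv p^2S_\phi(pn)\equiv p^2S(n)\pmod{p^4n^2}.$$
These give (1.2) and (1.3).

(c)⇒(b). Write $K=\mathbb Q(\sqrt{-D})$, and let $L$ be the ray class field of $K$ modulo twice the conductor of the Hecke character. If $p$ splits completely in $L$, then $p=x^2+Dy^2$ and $A_p=4x^2-2p$. Apply (1.2) with $n=1$.

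(b)⇒(a). Let $K=\mathbb Q(\sqrt{-D})$. Enlarge $L$ so that it is Galois, contains $K$, and is a field of definition of an elliptic curve with complex multiplication by $\mathcal O_K$. Fix a prime $\ell$ split in $K$. Let $\chi$ be the ratio of the two characters on the $\ell$-adic Tate module of the curve. It has infinite order.

Let $F$ be the Frobenius at a prime of $L$ above a large prime $p$ as in (b). Then
$$\frac{4x^2-2p}p=\zeta\chi(F)+\zeta^{-1}\chi(F)^{-1}$$
for some root of unity $\zeta\in K$. By Lemma 3.1(i), the trace of $F$ on $H^2(X_{\overline{\mathbb Q}},\mathbb Q_\ell)$ is congruent to $\mathrm{CT}(m-g)^{p-1}\equiv S(p)$ modulo $p$. It is an integer of absolute value at most $22p$. So on the Tate twist $H^2(1)$,
$$\operatorname{tr}F=\zeta\chi(F)+\zeta^{-1}\chi(F)^{-1}+j\qquad\text{for some }j\in\mathbb Z,\ |j|\le24.$$

Let $G$ be the Zariski closure of the image of $\mathrm{Gal}(\overline{\mathbb Q}/L)$ in $\mathrm{GL}(H^2(1))\times\mathbb G_m$. The elements $F$ are dense in $G$ by Chebotarev's theorem, and there are finitely many pairs $(\zeta,j)$. So one of these identities holds on the whole identity component $G^0$.

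The representation $H^2(1)$ is semisimple, and the Tate conjecture holds for K3 surfaces over number fields [A96]. By linear independence of characters, $H^2(1)$ restricted to $G^0$ is the sum of $\chi$, $\chi^{-1}$ and twenty trivial characters. Hence $\dim\mathrm{NS}=20$. ∎

*Proof of Corollary 1.1.* The parameters $m$ and $d/m$ have the same good primes. By (3.2), the asserted congruence holds modulo $p$. So condition (b) of Theorem 1.1 holds for $d/m$, with $L$ replaced by $L(\sqrt d)$. By Lemma 3.1(ii), the two newforms are twists of each other by $\big(\frac d\cdot\big)$. Now apply (1.2) to both sums. ∎

*Proof of Theorem 1.2.* Since $X$ is singular, $F^1V=\mathbb Q\omega\oplus V_{\rm alg}$. So there is a unique $v_0\in\mathbb Q$ with $\eta_0=(k+v_0)\mathbf e_0\in V_{\rm alg}$, and
$$\eta=u\eta_0+(v-uv_0)\omega.$$

By (3.4), $H$ is not contained in $F^1$. Since $\mathcal M_1$ has corank one in $H$, we get $H\cap F^1=\mathcal M_1$. Every $\sigma\in\mathrm{Gal}(L_X/\mathbb Q)$ is a Frobenius at some good prime. So (3.1) and Lemma 2.4 show that $\sigma_*\eta_0\in\mathcal M_1\otimes L_X$.

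Part (ii) now follows from (2.4) and (3.1), with $L=L_X$ and $W_\sigma=S_{\sigma_*\eta}$.

For (i), the same congruences give $S_{\eta_0}(p)\equiv0\pmod p$ for almost all $p$. Hence $W(p)\equiv(v-uv_0)A_p\pmod p$. As $A_p$ is a unit at split primes, the first assertion follows.

By Lemma 3.2, the number $\pi W(\infty)-(v-uv_0)\pi S(\infty)$ is algebraic. By the theorem of Shioda and Inose [SI], the periods of $\omega$ are algebraic multiples of $\varpi^2$, where $\varpi$ is a nonzero period of a CM elliptic curve over $\overline{\mathbb Q}$. The numbers $\varpi$ and $\pi$ are algebraically independent [Ch]. So $\pi S(\infty)$ is zero or transcendental. This proves the rest of (i).

For (iii), part (i) gives $v=uv_0$. Let $\chi_i$ be the character of $\mathbb Q(\sqrt{D_i})$, and let $\Gamma$ be the Galois group of the field generated by $L_X$ and the $\sqrt{D_i}$. Compare the hypothesis with (ii) at infinitely many primes with Frobenius $\sigma$. We get
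$$W_\sigma(1)=\sum_iv_i\chi_i(\sigma)\qquad(\sigma\in\Gamma).$$
Taking $\sigma=1$ gives $\sum v_i=v$.

Put $\eta_i=|\Gamma|^{-1}\sum_\sigma\chi_i(\sigma)\sigma_*\eta$. This is the $\chi_i$-isotypic component of $\eta$. So $\eta_i\in V$ and $\sqrt{D_i}\,\eta_i\in\mathrm{NS}$. Also $S_{\eta_i}(1)=v_i\ne0$, so the $\eta_i$ are linearly independent.

By the last assertion of Lemma 2.4, the $\eta_i$ and $\eta$ lie in the symmetric part of $\mathcal M_1\otimes\mathbb Q$. This space has dimension $s_0+2$ and contains $\omega$, so it meets $V_{\rm alg}$ in dimension $s_0+1$. Hence $r\le s_0+1$, and in the case of equality $\eta=\sum\eta_i$.

Take $W^{(i)}=S_{\eta_i}$. The congruence follows from (2.4) and (3.1). The formula for $W(\infty)$ follows from Lemma 3.2 and (3.3). The terms with $D_i>0$ vanish because $W(\infty)$ is real. ∎

*Proof of Theorem 1.3.* The implication (c)⇒(b) follows from (3.1) and (2.4), and (b)⇒(a) is trivial. The value of the series follows from (c), Lemma 3.2 and (3.3).

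Assume (a). Since $a_1\ne0$, we may rescale the $x_i$ and $m$ so that $b_1=b_2=b_3=1$. Let $p$ be large, and put $\phi=C\eta-p\big(\frac Dp\big)\eta$. By (2.3),
$$\phi\equiv\alpha\mathbf e_0+pk\,t^kg^k\Big(\beta_0+\sum_{d_i\ne0}\frac{\beta_i}{g_i}\Big)\pmod{p^2H_p}$$
with $\alpha,\beta_i\in\mathbb Z_p$. By symmetry, $\beta_i\equiv\beta_j\pmod p$ whenever $c_i=c_j$.

By (a) and (2.4), $S_\phi(n)\equiv0\pmod{p^2}$ for all $n$. So $\mathrm{CT}\,\phi(k)\equiv0\pmod{p^2}$ for all $k$. Taking $k=0$ gives $p^2\mid\alpha$.

Put $c_0=0$. For each $k$ with $p\nmid ka_k$ we then obtain
$$\sum_i\beta_i\frac{T_{k-1}(1,c_i)}{T_k(1,c_i)}\equiv0\pmod p,\tag{3.5}$$
where $i$ runs over $0$ and the indices with $d_i\ne0$. We may use $k=1,2,3$, since $a_1a_2a_3\neq0$. If $s=3$ we may also use $k=p-1$, by (3.2). The corresponding ratios, as functions of $c$, are
$$1,\qquad\frac1{1+2c},\qquad\frac{1+2c}{1+6c},\qquad\frac1{1-4c}.$$

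The first three span all functions $P(c)/((1+2c)(1+6c))$ with $\deg P\le2$. All four span the analogous space with $\deg P\le3$ and the extra factor $1-4c$ in the denominator. There are at most $s+1$ distinct points $c_i$ in (3.5), so these functions interpolate arbitrary values at them.

Hence $p\mid\beta_i$ for every $i$, and $\phi\in p^2H_p$. Lemma 3.3 now gives (c). ∎

## 4. Applications to cubes of generalized central trinomial coefficients

For a prime $p>7$, define $B_p$, $B_p'$ and $B_p''$ by
$$B_p=4x^2-2p\quad\text{if }p=x^2+2y^2,$$
$$B'_p=\begin{cases}4x^2-2p&\text{if }p=x^2+15y^2,\\12x^2-2p&\text{if }p=3x^2+5y^2,\end{cases}\qquad B''_p=\begin{cases}4x^2-2p&\text{if }p=x^2+30y^2,\\2p-8x^2&\text{if }p=2x^2+15y^2,\\12x^2-2p&\text{if }p=3x^2+10y^2,\\20x^2-2p&\text{if }p=5x^2+6y^2,\end{cases}$$
and by $0$ in all other cases. These are coefficients of CM newforms of weight $3$ and levels $8$, $15$ and $120$.

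**Theorem 4.1.** *For every prime $p>7$, the following hold modulo $p^2$:*
$$\Big(\frac2p\Big)\sum_{k=0}^{p-1}\frac{T_k(10,7^2)^3}{(-8)^{3k}}\equiv\Big(\frac{-3}p\Big)\sum_{k=0}^{p-1}\frac{T_k(10,7^2)^3}{12^{3k}}\equiv B_p,\tag{4.1}$$
$$\sum_{k=0}^{p-1}\frac{T_k(22,21^2)^3}{16^{3k}}\equiv\Big(\frac{-5}p\Big)\sum_{k=0}^{p-1}\frac{T_k(22,21^2)^3}{(-80)^{3k}}\equiv B'_p,\tag{4.2}$$
$$\sum_{k=0}^{p-1}\frac{T_k(38,21^2)^3}{(-16)^{3k}}\equiv\Big(\frac{-5}p\Big)\sum_{k=0}^{p-1}\frac{T_k(38,21^2)^3}{20^{3k}}\equiv B''_p.\tag{4.3}$$
*Moreover, (1.2), (1.3) and Theorem 1.2 apply to all six sums.*

*Remark* 4.1. Congruences of this kind for cubes were conjectured by Sun in [S14a, S14b]. The second sum in (4.2) underlies the second series for $1/\pi$ displayed in [S18, Section 3]. For $p=11$, the left sides of (4.1), (4.2) and (4.3) are congruent to $14$, $0$ and $-2$ modulo $121$.

**Lemma 4.1.** *Let $w\in\mathbb Z\setminus\{\pm2,\pm6\}$. Take $b_i=40-2w^2$ and $c_i=(w^2+12)^2$ for all $i$, and $m=(16(w-2))^3$. Every prime $p\nmid2(w^2-4)(w^2-36)(w^2+12)$ is good and satisfies*
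$$S(p)\equiv\Big(\frac{w-2}p\Big)\mathrm{CT}\,(w-\Lambda)^{p-1}\pmod p,\qquad\text{where }\Lambda=\sum_{i=1}^3\Big(x_i+\frac1{x_i}\Big).$$

*Proof.* Put $\mu=16(w-2)$, $\alpha=4/(w-2)$ and $\beta=-1-1/\alpha$. The numbers $b_i\pm2\sqrt{c_i}$ are $\mu\alpha$ and $\mu\beta$. Factoring $1-\alpha^3$, $1-\alpha^2\beta$, $1-\alpha\beta^2$ and $1-\beta^3$ shows that $p$ is good.

Let $q=(p-1)/2$. The generating function of $T_k(b_i,c_i)/\mu^k$ is $((1-\alpha z)(1-\beta z))^{-1/2}$. Modulo $(p,z^p)$ it equals $((1-\alpha z)(1-\beta z))^q$. So $S(p)$ is congruent to the coefficient of $(y_1y_2y_3)^{p-1}$ in
$$\prod_{i\bmod3}\big((y_i-\alpha y_{i+1})(y_i-\beta y_{i+1})\big)^q.$$
This coefficient is minus the sum of the values of the form on $\mathbb F_p^3$. It is therefore unchanged by an invertible linear substitution.

Use the variables $\ell_i=y_i-\alpha y_{i+1}$. We have
$$y_i-\beta y_{i+1}=\frac1\alpha\Big(\ell_{i+1}+\frac4{w-6}(\ell_1+\ell_2+\ell_3)\Big).$$
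Consequently
$$S(p)\equiv\Big(\frac\alpha p\Big)\sum_{0\le i,j,l\le q}\binom qi\binom qj\binom ql\frac{(i+j+l)!}{i!\,j!\,l!}\Big(\frac4{w-6}\Big)^{i+j+l}\pmod p.$$
The terms with $i+j+l\ge p$ vanish modulo $p$. Also $\binom qi\equiv(-4)^{-i}\,\mathrm{CT}(x+2+1/x)^i$ for $i<p$. So the sum is congruent to
$$\sum_{n=0}^{p-1}\frac{\mathrm{CT}\,(6+\Lambda)^n}{(6-w)^n}\equiv\mathrm{CT}\,(w+\Lambda)^{p-1}=\mathrm{CT}\,(w-\Lambda)^{p-1}\pmod p.\qquad∎$$

*Proof of Theorem 4.1.* After rescaling, the six sums are those of Lemma 4.1 with $w=\pm10,\pm3,\pm18$. In each case every prime $p>7$ is good.

For $w=10,3,18$, the K3 surface $\Lambda=w$ is singular, and its transcendental part has the newform with coefficients $B_p$, $B'_p$, $B''_p$ respectively. This is proved in [Be] for $w=10$, and in [BFFLM, Section 6] for $w=3,18$. The substitution $x_i\mapsto-x_i$ takes care of $-w$.

By Lemmas 3.1(i) and 4.1, the congruences (4.1)–(4.3) hold modulo $p$ for almost all $p$. So condition (b) of Theorem 1.1 holds. Lemma 3.1(ii) identifies the newform in (c) with the indicated twist, and (1.2) gives the congruences modulo $p^2$ for all $p>7$. ∎

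## 5. Two related conjectures

Theorem 1.2 proves the first conjecture below when $X$ is singular. By Lemma 3.2, the general case would show that a congruence like (1.1) by itself makes $\pi W(\infty)$ algebraic.

**Conjecture 5.1.** *If $W(p)\equiv0\pmod p$ for almost all $p$, then $\eta\in\mathrm{NS}\otimes\overline{\mathbb Q}$.*

Some of Sun's conjectures concern parameters with $\Delta=0$, where our proof of Lemma 2.1 breaks down.

**Conjecture 5.2.** *Suppose that $\Delta=0$ and that $Z$ is birational to a singular K3 surface with newform $\sum A_nq^n$. Then $S(p)\equiv A_p\pmod{p^2}$ for almost all $p$.*
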